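# Stress-tensor fluctuations and the critical length of black-hole and cosmological horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuations of the matter stress tensor blur a horizon below a critical length. Existing estimates of this length are heuristic, and they disagree for Schwarzschild–anti-de Sitter (SAdS) and Schwarzschild–de Sitter (SdS) black holes. We derive it from quantum field theory and the linearized Einstein equation, without assuming spherical symmetry or imposing a mode cutoff. For scalar fields in any quasi-free Hadamard state, we prove that the flux through a Killing horizon, sampled at short distances, becomes Gaussian white noise. This determines the probability distribution of the position of the apparent horizon, and gives the critical length with its coefficient. For large SAdS black holes the length saturates at order $(\ell_P^2L)^{1/3}$, where $L$ is the curvature radius. On the cosmological horizon around a small mass $M$ it is of order $(\ell_P^2L^2/M)^{1/3}$. The statistical and shock-wave approaches give the same length. We also obtain bounds for Kerr black holes and for higher dimensions.

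## I. Introduction

Hawking's calculation treats the horizon as a sharp surface in a fixed geometry [1]. However, the stress tensor of the radiating field fluctuates, and therefore so does the horizon. Sorkin [2] and Casher et al. [3] estimated that this matters within a proper distance $(\ell_P^2r_h)^{1/3}$ of a Schwarzschild horizon of radius $r_h$. Tuchin [4] included charge. For $N$ fields in $D$ dimensions and surface gravity $\kappa$, Marolf [5] proposed the larger length

$$\gamma_{\rm M}^{D}\sim \sqrt N\,\ell_P^{D-2}\,r_h/\kappa . \tag{1}$$

He conjectured that a local fluctuation distorts the horizon as much as a whole shell of like fluctuations would, and asked for a proof or a counter-example. Hu and Roura [6] argued that the fluctuations are finite only when smeared across the horizon. They also asked whether the large lengths are artifacts of singular states.

Srivastava and Shankaranarayanan [7] extended the statistical and shock-wave arguments of Ref. [3] to non-zero cosmological constant $\Lambda$. Up to factors of order one, the two arguments gave

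$$\gamma_1^3\sim \ell_P^2r_h/\mu,\qquad \gamma_2^3\sim\ell_P^2r_h,\qquad \mu\equiv1-\Lambda r_h^2 . \tag{2}$$

These agree only for small black holes. Both count modes trapped behind a potential barrier, which excluded large SAdS black holes, the approach to the Nariai limit, and the cosmological horizon.

Later work has left this question open. The length (1) reappears for entanglement islands [8] and for states far from Hartle–Hawking [9]. Freivogel, Speranza and Verlinde [10] and Freivogel and Moitra [11] computed tree-level gravitational fluctuations of the event horizon, which are distinct from the one-loop matter effect. Yasir [12] treated matter noise in a finite frequency band with a spherical response, but did not obtain a regulator-independent width.

In this work we calculate the matter effect, with all multipoles included. In four dimensions, the critical length at a point $y$ of a horizon cross-section $S$ is

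$$\boxed{\;\gamma_{\rm crit}^6(y)=\frac{2^{14}}{45\pi}\,N\ell_P^4\int_S G(y,y')^2\,dA'\;} \tag{3}$$

where $G$ is the Green function of the stability operator of marginally trapped surfaces. The result holds in regular states, which answers the question of Hu and Roura for the apparent horizon. It replaces both estimates (2), and shows that matter fluctuations do not displace the apparent horizon by the length (1).

Sections II and III define the geometry and the observable. Sections IV and V treat the two approaches, and Sec. VI states the limitations. The Appendices contain the longer proofs. We use signature $(-,+,+,+)$ and set Newton's constant and $c$ to one, so that $\hbar=\ell_P^2$. We work in four dimensions unless stated otherwise.

## II. Kinematical properties of the horizons

Let the background obey the vacuum Einstein equation with any $\Lambda$. Let $\mathcal H$ be a Killing horizon with a compact connected cross-section $S$. We assume that $\mathcal H$ is achronal, as event and cosmological horizons are.

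From $S$, send out the null normal geodesics transverse to $\mathcal H$, with affine parameter $U$. From each resulting surface of constant $U$, send out the other null normal geodesics, with affine parameter $V$. In these Gaussian null coordinates,

$$ds^2=-dU\,dV+V^2\alpha\,dU^2+2V\beta_A\,dU\,dy^A+q_{AB}\,dy^Ady^B , \tag{4}$$

with smooth coefficients. The horizon is $U=0$, and $\partial_Vq_{AB}=0$ there.

Every cut of $\mathcal H$ has zero expansion along $k=\partial_V$. If a cut of constant $V$ is moved to $U=\xi(y)$, its expansion becomes, to first order (Ref. [13], Lemma 3.1),

$$\theta=-\tfrac12\mathcal L\xi,\qquad \mathcal L=-(\mathcal D_A-s_A)(\mathcal D^A-s^A)+\tfrac12R_S-\Lambda . \tag{5}$$

Here $\mathcal D$ and $R_S$ are the connection and scalar curvature of $S$, and $\nabla_Ak=s_Ak$. The Codazzi equation gives $\partial_Vs_A=0$, so the stability operator $\mathcal L$ is the same on all these cuts. We assume that it is invertible and write $G(y,y')$ for the kernel of $\mathcal L^{-1}$.

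Now take a spherical black hole with metric function $f=1-2M/r-\Lambda r^2/3$, where $\Lambda=\pm3/L^2$, and normalize $k$ symmetrically. Then $s_A=0$, and the eigenvalues of $\mathcal L$ are

$$\frac{l(l+1)+\mu}{r_h^2},\qquad \mu=r_hf'(r_h)=\frac{6M}{r_h}-2 . \tag{6}$$

We have $\mu=1$ for Schwarzschild and $\mu>1$ for SAdS. For SdS, $0<\mu<1$ on the black-hole horizon and $-2<\mu<0$ on the cosmological horizon. Thus $\mathcal L$ is invertible on every non-degenerate horizon with $M>0$.

## III. Setup

Perturb the geometry by a stress tensor $T_{ab}$. Choose a null hypersurface of the perturbed metric close to $\mathcal H$ as a reference front, and call it $U=0$. The background expansion and shear vanish, so the linearized Raychaudhuri equation is $\partial_V\delta\theta=-8\pi T_{VV}$. Free gravitons do not enter at this order. By Eq. (5), the marginally trapped surface, which we call the apparent horizon, lies at $\xi=2\mathcal L^{-1}\delta\theta$.

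Another reference front would change $\xi$ by a function of $y$ alone, since the linearized eikonal equation for $U=\epsilon(V,y)$ is $\partial_V\epsilon=0$. To fix this freedom, take a smooth $\chi(V)$ equal to 1 for $V\le V_1/2$ and to 0 for $V\ge V_1$. We require $\int\chi'\xi\,dV=0$, so that the front coincides on average with the apparent horizon at a later time. If there is no flux after $V_1/2$, this front is the event horizon. For $V\le V_1/2$,

$$\xi(V,y)=16\pi\,\mathcal L^{-1}\int_V^\infty\chi\,T_{VV}\,dV' . \tag{7}$$

Once the front is fixed, $\xi$ is gauge invariant at first order, because it is a separation that vanishes in the background.

The matter consists of $N$ independent, free, minimally coupled scalar fields of any masses. Each is in a quasi-free Hadamard state with zero mean field [14]. Its two-point function is smooth near causally unrelated pairs of points, and locally has the form

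$$W=\frac{\hbar}{4\pi^2}\left[\frac{H_0}{\sigma_+}+H_1\ln\sigma_++H_2\right]. \tag{8}$$

Here $\sigma_+$ is the squared geodesic interval with the Wightman $i0$ prescription. The $H_i$ are smooth, and $H_0=1$ at coincidence. We fix $V_1$ small enough that Eq. (8) holds near each generator segment $|V|\le5V_1$. The state need not be stationary or symmetric.

Following the suggestion of Ref. [6], we smear across the horizon. We sample in the causal diamond $|U|,|V|<\gamma/2$, whose proper width and duration are both $\gamma$. Let $w(u,v)$ be real and smooth, with unit integral and compact support in $|u|,|v|<1/2$. The sampled flux and displacement are

$$P_\gamma(y)=\int du\,dv\,w(u,v)\int_{\gamma v}^\infty dV\,\chi(V)\,T_{VV}(\gamma u,V,y),\qquad \xi_\gamma=16\pi\,\mathcal L^{-1}P_\gamma . \tag{9}$$

The mean of $P_\gamma$ is bounded as $\gamma\to0$, whereas its fluctuations will grow as $\gamma^{-2}$. We subtract the mean from now on.

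On a spherical background, Eq. (9) also has a direct meaning away from $U=0$. Every front of constant $U$ is shear-free, so $\partial_V(r^2\delta\theta)=-8\pi r^2T_{VV}$ for all multipoles. Impose $\int\chi'r^2\delta\theta\,dV=0$ on each front. The sampled value of $r^2\delta\theta/r_h^2$ is then $8\pi P_\gamma$ with an extra weight $r^2/r_h^2=1+O(\gamma)$. This weight does not affect the limits below.

## IV. Approach 1: Statistics of the horizon

### A. Horizon fluctuations

Let $\hat w$ be the Fourier transform of $w$, normalized by $\hat w(0)=1$, and define

$$I[w]=\int_0^\infty\!\!\int_0^\infty k_v^2\,|\hat w(k_u,k_v)|^2\,dk_u\,dk_v . \tag{10}$$

**Theorem 1.** *For real functions $h$ lying in $L^p(S)$ for all finite $p$, put $X_\gamma(h)=\gamma^2\int_S hP_\gamma\,dA$. Then*

$$\lim_{\gamma\to0}\langle X_\gamma(h_1)X_\gamma(h_2)\rangle=\frac{N\hbar^2I[w]}{240\pi^3}\int_Sh_1h_2\,dA . \tag{11}$$

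*For $n\ge3$, the connected $n$-point functions of the $X_\gamma(h_i)$ are $O(\gamma^{n-2}|\ln\gamma|^{n-1})$.*

The proof is in Appendix A. We make two remarks. First, the limit is independent of the state, the masses, $\chi$ and $V_1$. Second, area scaling of energy fluctuations is familiar in flat space [15], but locally sampled stress tensors are strongly non-Gaussian [16]. Gaussianity arises here because the horizon contains many weakly correlated cells of area $\gamma^2$.

**Theorem 2.** *The sampled displacement satisfies*

$$\lim_{\gamma\to0}\gamma^4\langle\xi_\gamma(y)\xi_\gamma(y')\rangle=\frac{16I[w]}{15\pi}N\ell_P^4\int_SG(y,z)G(y',z)\,dA_z . \tag{12}$$

*The probability distribution of $\gamma^2\xi_\gamma(y)$, defined by any self-adjoint extension, converges to the centred Gaussian with this variance.*

*Proof.* The Green function has only a logarithmic singularity, so Theorem 1 applies to $h=16\pi G(y,\cdot)$. This gives Eq. (12) and the convergence of all moments to Gaussian moments. A Gaussian is determined by its moments, so the distributions converge. ∎

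We can now compare the standard deviation $\Delta\xi_\gamma$ with the half-width of the diamond:

$$\left(\frac{\Delta\xi_\gamma}{\gamma/2}\right)^2=\left(\frac{\gamma_w}{\gamma}\right)^6[1+o(1)],\qquad \gamma_w^6=\frac{64I[w]}{15\pi}N\ell_P^4\int_SG(y,y')^2dA' . \tag{13}$$

Let $\gamma$ and $\ell_P$ tend to zero on a fixed background, with $\gamma/\gamma_w$ fixed. The probability that the sampled horizon lies inside the diamond used to locate it tends to

$${\rm Prob}\left(|\xi_\gamma|<\gamma/2\right)={\rm erf}\left[\frac{1}{\sqrt2}\left(\frac{\gamma}{\gamma_w}\right)^3\right]. \tag{14}$$

The apparent horizon is therefore sharp for $\gamma\gg\gamma_w$ and blurred for $\gamma\ll\gamma_w$.

### B. The critical length

The sampling function enters only through the number $I[w]$, which is the same for all horizons. Appendix B shows that $\inf_wI[w]=256/3$. We define $\gamma_{\rm crit}=\inf_w\gamma_w$, which gives Eq. (3).

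For spherical horizons, Eq. (6) and the addition theorem for spherical harmonics give

$$\gamma_{\rm crit}^3=c_*\,\ell_P^2\,r_h\sqrt{N Z(\mu)},\qquad c_*=\frac{64}{3\sqrt5\,\pi}\approx3.04, \tag{15}$$

where

$$Z(\mu)=\sum_{l=0}^\infty\frac{2l+1}{[l(l+1)+\mu]^2}=\frac{\psi'(\frac12-\nu)-\psi'(\frac12+\nu)}{2\nu},\qquad \nu^2=\tfrac14-\mu . \tag{16}$$

Here $\psi'$ is the trigamma function. The closed form follows by partial fractions from $l(l+1)+\mu=(l+\frac12)^2-\nu^2$.

For $x>0$ we also have the telescoping sum

$$\sum_l\frac{2l+1}{[l(l+1)+x]^2+x}=\sum_l\left[\frac1{l^2+x}-\frac1{(l+1)^2+x}\right]=\frac1x .$$

For $x=\mu$ the denominators exceed those of Eq. (16). For $x=\mu-\frac12$ they are smaller by $(l+\frac12)^2$. Hence

$$\frac1\mu<Z(\mu)<\frac1{\mu-\frac12}\qquad(\mu>\tfrac12). \tag{17}$$

We now consider four cases.

**1. Schwarzschild.** Here $Z(1)\approx1.536$, so $\gamma_{\rm crit}^3\approx3.76\sqrt N\,\ell_P^2r_h$. This establishes the scaling of Refs. [2, 3]. For one field and $10^9$ solar masses, $\gamma_{\rm crit}\approx1.4\times10^{-19}$ m.

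**2. SAdS.** Here $\mu=1+3r_h^2/L^2$. By Eq. (17), for every mass,

$$\frac{r_h}{\sqrt{1+3r_h^2/L^2}}<\frac{\gamma_{\rm crit}^3}{c_*\sqrt N\ell_P^2}<\frac{r_h}{\sqrt{\frac12+3r_h^2/L^2}} . \tag{18}$$

Thus $\gamma_{\rm crit}^3$ stays below $c_*\sqrt{N/3}\,\ell_P^2L$ and tends to this value as $M\to\infty$. In the same limit $\gamma_1\to0$ and $\gamma_2\to\infty$. Up to a bounded factor, the critical length is their geometric mean. The estimate $\gamma_1$ corresponds to the $l=0$ term of Eq. (16), whereas all multipoles with $l\lesssim\sqrt\mu$ contribute.

**3. SdS.** Equation (15) holds on each horizon, with its own $r_h$ and $\mu$. No effective temperature is needed. Towards the Nariai limit, $Z=\mu^{-2}+O(1)$, and both horizons have $\gamma_{\rm crit}^3\simeq c_*\sqrt N\ell_P^2/(2\kappa)$, with $\kappa=|f'(r_h)|/2$.

On the cosmological horizon with $M\ll L$, the dipole dominates, because $2+\mu=6M/r_h$ is small. Then

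$$\gamma_{\rm crit}^3\simeq c_*\sqrt{N/12}\;\frac{\ell_P^2L^2}{M}. \tag{19}$$

The growth as $M\to0$ reflects the fact that the horizon of empty de Sitter space has no preferred centre.

**4. Kerr.** Without spherical symmetry, we must choose the normalization of $k$ on each generator. This choice sets the relative boosts of the sampling diamonds. Under $k\to e^{\varphi(y)}k$ we have $\mathcal L\to e^\varphi\mathcal Le^{-\varphi}$, so the eigenvalues $\lambda_n$ do not change. Denote the average over the area $A$ by a bar. Schur's inequality for the Hilbert–Schmidt norm of $\mathcal L^{-1}$ gives, for every normalization,

$$\overline{\gamma_{\rm crit}^6}\ \ge\ \frac{4\pi c_*^2N\ell_P^4}{A}\sum_n|\lambda_n|^{-2}. \tag{20}$$

Equality holds if $s_A=0$. The symmetric normalization used in cases 1–3 therefore minimizes the average.

For sub-extremal Kerr, use Boyer–Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta_r=r^2-2Mr+a^2$. A sphere of constant $t$ and $r$ near the bifurcation surface lies at proper distance $\varrho\simeq2\sqrt{\Sigma\Delta_r}/\Delta_r'$ from it. Its expansion along the sum of its two unit normals is

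$$\theta=\sqrt{\Delta_r/\Sigma}\;\partial_r\ln\sqrt{(r^2+a^2)^2-\Delta_ra^2\sin^2\vartheta}.$$

In this normalization, Eq. (5) reads $\theta=\mathcal L\varrho$ to first order. Using $\Delta_r'(r_h)=2\kappa(r_h^2+a^2)$, we obtain

$$\mathcal L\sqrt\Sigma=\kappa\,\frac{2r_h-\kappa a^2\sin^2\vartheta}{\Sigma}\,\sqrt\Sigma .$$

The eigenvalue $\lambda_0$ with least real part is real, and $\mathcal L^\dagger$ has a positive eigenfunction for it (Ref. [13], Lemma 4.1). Integrating the last equation against that eigenfunction gives $0<\lambda_0\le2\kappa/r_h$. So $\mathcal L$ is invertible and Eq. (3) applies. Since $A\le8\pi r_h^2$, Eq. (20) gives

$$\overline{\gamma_{\rm crit}^6}\ \ge\ \frac{c_*^2N\ell_P^4}{8\kappa^2}. \tag{21}$$

The averaged critical length grows at least as fast as $\kappa^{-1/3}$ towards extremality.

### C. Higher dimensions and Marolf's length

In $D=m+2$ dimensions, Eq. (A3) gives

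$$|\langle P_\gamma(y)P_\gamma(y')\rangle|\le CN\hbar^2\gamma^{-2}(\gamma^2+d^2)^{-m},$$

where $d$ is the distance on $S$. For $m>2$ the Green function obeys $|G|\le Cd^{2-m}$. Hence $\int|G(z,y)G(z,y')|\,dA_z$ is bounded by $C$ for $m<4$, by $C(1+|\ln d|)$ for $m=4$, and by $Cd^{4-m}$ for $m>4$. Integrating over $y$ and $y'$ gives

$$\frac{\overline{(\Delta\xi_\gamma)^2}}{\gamma^2}\le CN\ell_P^{2D-4}\times\begin{cases}\gamma^{-D-2},&D=4,5,\\ \gamma^{-8}|\ln\gamma|,&D=6,\\ \gamma^{4-2D},&D\ge7,\end{cases} \tag{22}$$

with $C$ independent of $\gamma$ and $\ell_P$.

At the length (1) we have $N\ell_P^{2D-4}\propto\gamma^{2D}$, so the right-hand side tends to zero in every $D\ge4$. For the apparent horizon in linear response, the conjectured length is therefore too large. In $D=4$, the correct exponent is that of the conservative estimate in the appendix of Ref. [5]. For $D\ge7$ and fixed $N$, the critical length is at most of order $\ell_P$.

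## V. Approach 2: Shock waves

Consider a spherical horizon and a massless probe moving along the generator $y_0$, with $T_{UU}=p\,\delta(U)\,\delta^2(y,y_0)$. Rays that cross its shock wave are shifted by $\delta V(y)$, where [17, 18]

$$\mathcal L\,\delta V=16\pi p\,\delta^2(y,y_0). \tag{23}$$

The resemblance between the shock-wave and stability operators was noted by Huber [19]. The infalling probe of Refs. [3, 7] is the time reverse of this configuration. It is covered whenever the state is Hadamard on the past horizon.

Those papers estimate the probability that the atmosphere survives the shift by multiplying single-particle overlaps. We define the corresponding quantity in field theory. The shift is generated by $\int\delta V\,T_{VV}\,dV\,dA$. To act only on the part of the atmosphere met by a probe leaving the diamond, we use the sampled flux (9). The generator is then

$$\int_S\delta V\,P_\gamma\,dA=16\pi p\int_SG(y_0,y)P_\gamma(y)\,dA=p\,\xi_\gamma(y_0). \tag{24}$$

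The survival amplitude is therefore the characteristic function of the displacement studied in Approach 1.

As in Ref. [7], write the Killing energy of the probe as $E=p\kappa\gamma/2$. Convergence in distribution implies convergence of characteristic functions. In the limit used for Eq. (14), with $E/\hbar\kappa$ fixed, Theorem 2 gives

$$\left|\left\langle e^{ip\xi_\gamma(y_0)/\hbar}\right\rangle\right|^2\longrightarrow\exp\left[-\left(\frac{E}{\hbar\kappa}\right)^2\left(\frac{\gamma_w}{\gamma}\right)^6\right]. \tag{25}$$

We note two consequences. First, for a probe with the thermal-scale energy $E=\hbar\kappa$, the probability is $1/e$ at $\gamma=\gamma_w$. The two approaches thus give the same length for all SAdS masses and on both SdS horizons. Second, the exponent in Ref. [7] lacks the factor $Z(\mu)$. There the shock profile was replaced by a constant of order one, whereas Eq. (23) makes its mean square proportional to $Z(\mu)$.

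## VI. Limitations of the analysis

First, the matter statistics are derived exactly in the short-distance limit, but gravity is treated in linear response. Power counting suggests that nonlinear matter effects are small when $N\ell_P^2/\gamma^2\ll1$, as is the case at $\gamma_{\rm crit}$ for a macroscopic horizon. We have not proved this. We have also omitted the squared shear of free gravitons, which we expect to act like a few additional fields.

Second, the limit $\gamma\to0$ is taken on a fixed background. Our statements about large mass, small mass and extremality describe the resulting coefficient. They are not uniform estimates in which $\ell_P$ is held fixed.

Third, for rotating horizons the fronts with $U\ne0$ have shear. There Eq. (9) is a definition, namely the response of the horizon to the sampled flux. Likewise, Eq. (24) is our definition of the partial shift considered in Refs. [3, 7].

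Fourth, our observable is the position of the apparent horizon relative to a light front. It differs from the affine distance to the event horizon studied in Ref. [10], which fluctuates already at first order in the gravitons. Our results do not bound that quantity.

## VII. Conclusions and Discussions

The matter-induced fluctuation of a horizon is the response of the operator $\mathcal L^{-1}$ to a universal Gaussian white noise. All dependence on the mass, the spin and $\Lambda$ enters through the geometry of the horizon. The potential barrier used in earlier mode counts plays no role, so the cases excluded in Ref. [7] need no separate treatment.

The blurring is present in regular states, so by itself it indicates neither a firewall nor a change in the Hawking flux. Two natural next steps are to include the second-order graviton contribution, and to find the nonlinear response near extremality, where $\mathcal L$ develops a zero mode.

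## Appendix A: Proof of Theorem 1

We set $\hbar=N=1$, since connected correlators of independent fields add. Lengths are measured in a fixed background unit. We keep the dimension $m$ of $S$ general through Step 3. For $m\neq2$, the only change in Eq. (8), apart from normalization, is $\sigma_+^{-1}\to\sigma_+^{-m/2}$. The argument combines Penrose's rescaling [20] with the microlocal treatment of Wick products [21].

Since $g_{VV}=0$, the subtracted flux is the Wick square of $\partial_V\Phi$, where $\Phi$ is the field. Its connected $n$-point function is a finite sum over cycles through the $n$ points. Each line of a cycle contributes $\partial_V\partial_{V'}W(x_i,x_k)$, with $i<k$.

**Step 1. Decomposition along the generators.** Put $F(u,v)=\int_{-\infty}^vw(u,v')\,dv'$, so that

$$P_\gamma(y)=\int du\,dV\,F(u,V/\gamma)\,\chi(V)\,T_{VV}(\gamma u,V,y).$$

Take a smooth $\eta(v)$ equal to 1 for $v\le1$ and to 0 for $v\ge2$. With $b_j=2^j\gamma$, we have $P_\gamma=\sum_{j\ge0}P_j$, where

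$$P_j(y)=b_j\int du\,dv\,F_j(u,v)\,T_{VV}(\gamma u,b_jv,y), \tag{A1}$$

$$F_0=F(u,v)\,\eta(v)\,\chi(\gamma v),\qquad F_j=F(u,\infty)\,[\eta(v)-\eta(2v)]\,\chi(b_jv)\quad(j\ge1).$$

Only terms with $b_j\le2V_1$ occur, so the derivatives of the $F_j$ are bounded uniformly in $j$ and $\gamma$. The supports lie in $-\frac12\le v\le2$ for $j=0$, and in $\frac12\le v\le2$ for $j\ge1$.

**Step 2. A single line.** Consider a line joining two pieces with scales $b$ and $\rho b$, where $\rho\le1$. Let its ends be a distance $d$ apart on $S$. In the variables of Eq. (A1), write

$$\partial_V\partial_{V'}W=b^{-2}(\gamma b+d^2)^{-m/2}\,\Gamma(u,v;u',v').$$

We claim that $\Gamma$ is a finite sum of products of two factors:

- a smooth function whose derivatives are uniformly bounded;
- a distribution depending on parameters in a compact set. Its wave-front set, taken jointly in the variables and parameters, has $k_u+k_v>0$ at the first end and $k_u+k_v<0$ at the second, in a fixed Fourier convention.

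To prove this, set $U=au$, $V=bv$ and $y=y_0+\epsilon z$, with $\epsilon^2=ab$. Equation (4) becomes

$$\epsilon^{-2}ds^2=-du\,dv+\epsilon^2v^2\alpha\,du^2+2\epsilon v\beta_A\,du\,dz^A+q_{AB}\,dz^Adz^B . \tag{A2}$$

The coefficients are evaluated at $(au,bv,y_0+\epsilon z)$. Regard $a,b,\epsilon,y_0$ as independent parameters on the right-hand side. This metric is smooth in them. At $a=\epsilon=0$ it is flat for every $b$, because $\partial_Vq_{AB}=0$ on $\mathcal H$. Its squared interval $\hat\sigma=\sigma/\epsilon^2$ is therefore smooth in the parameters, and close to the flat interval on compact sets.

*Case $d^2\le4\gamma b$.* Take $a=\gamma$, so that $z$ is bounded. By Eq. (8), $\epsilon^mW$ is a combination of $\hat\sigma_+^{-m/2}$, $\ln\hat\sigma_+$ and 1, with uniformly smooth coefficients. The last two coefficients tend to zero with $\epsilon$.

The two singular distributions are pull-backs of Minkowski distributions by the inverse exponential map, which depends smoothly on the parameters. Their wave-front covectors are causal, with opposite orientations at the two ends. Up to this overall sign, $k_u+k_v\ge c|k|$ and $k_u,k_v\ge-o(1)|k|$, for some $c>0$.

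After differentiating, we must substitute $v\to\rho v$ at the end with the smaller scale. This replaces $k_v$ by $\rho k_v$. If $\rho\ge1/8$, the preceding inequalities give $k_u+\rho k_v>0$. If $0\le\rho\le1/8$, the ends are at least $1/4$ apart in the coordinate $v$ of Eq. (A2). The covector is then proportional to $d\hat\sigma$, so $k_u\ge c|k|$, and again $k_u+\rho k_v>0$. The pull-back therefore exists (Ref. [22], Theorem 8.2.4) and has the claimed form, with $\rho$ and $z$ among the parameters.

*Case $d^2>4\gamma b$.* First let $d\le d_0$, for a small fixed $d_0$. Use Eq. (A2) with the scales $\tilde b=\max(b,d)$, $\tilde a=d^2/\tilde b$ and $\epsilon=d$. Since $|\Delta U\Delta V|\le3\gamma b\le\frac34d^2$, we have $\hat\sigma\ge\frac14-O(d)$. Thus $d^mW$ has bounded derivatives in these rescaled variables. Because $\tilde a\ge\gamma$ and $\tilde b\ge b$, it also has bounded derivatives with respect to $U/\gamma$ and $V/b$. Hence $\Gamma$ is uniformly smooth.

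If $d>d_0$, the ends are within $O(\gamma)$ of two distinct generators. Such generators are causally unrelated, because $\mathcal H$ is achronal. So $W$ is uniformly smooth there by compactness. This proves the claim.

**Step 3. A cycle.** Give each line its own parameters. In any non-trivial sum of wave-front covectors of the lines, the lowest-labelled point involved is the first end of each contributing line through it. Hence $k_u+k_v>0$ at that point.

The product of the distributions therefore exists, and its integral against a test function of the $(u_i,v_i)$ is smooth in the parameters (Ref. [22], Theorems 8.2.10 and 8.2.12). By compactness and the uniform boundedness principle, the integral is bounded on bounded sets of test functions. We absorb the $F_j$ and the smooth factors into the test function.

Each vertex supplies a factor $b_{j_i}$. Each line supplies

$$b^{-2}(\gamma b+d^2)^{-m/2}\le(b_{j_i}b_{j_k})^{-1}(\gamma^2+d^2)^{-m/2}.$$

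Every vertex lies on two lines, so

$$\left|\langle P_{j_1}(y_1)\cdots P_{j_n}(y_n)\rangle_c\right|\le C_n\,\gamma^{-n}\,2^{-j_1-\dots-j_n}\sum_{\rm cycles}\ \prod_{\rm lines}(\gamma^2+d^2)^{-m/2}. \tag{A3}$$

The sums over the $j_i$ converge uniformly.

**Step 4. Higher correlators.** Now set $m=2$. The kernel $(\gamma^2+d^2)^{-1}$ is at most $\gamma^{-2}$, and its integral over one argument is $O(|\ln\gamma|)$. Use $\prod_i|h_i(y_i)|\le n^{-1}\sum_i|h_i(y_i)|^n$. In each term, bound one line by $\gamma^{-2}$ and integrate along the remaining chain. Including the factor $\gamma^{2n}$ from the definition of $X_\gamma$, we obtain $O(\gamma^{n-2}|\ln\gamma|^{n-1})$.

**Step 5. The covariance.** Fix $j$, $j'$ and $z$, and use Eq. (A2) with $a=b=\epsilon=\gamma$. By the continuity established in Step 3, $\gamma^6\langle P_j(y)P_{j'}(y+\gamma z)\rangle$ converges to its value for a massless field in the Minkowski vacuum. By Eq. (A3), it is dominated by $C2^{-j-j'}(1+|z|^2)^{-2}$.

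For continuous $h_1$ and $h_2$, the limit in Eq. (11) is therefore $\int h_1h_2\,dA$ times the flat correlator, summed over $j,j'$ and integrated over $z$. Equation (A3) also bounds the covariance by $C\|h_1\|_2\|h_2\|_2$, so this extends to $L^2(S)$.

It remains to evaluate the flat integral. The mass shell is $4p_up_v=p_\perp^2$, with measure $dp_v\,d^2p_\perp/[(2\pi)^32p_v]$. Integration over $z$ makes the transverse momenta of the two quanta opposite. Writing $p,p'$ for their $v$-momenta, we have

$$\int d^2z\,\langle T_{vv}T_{vv}\rangle=\frac{1}{2(2\pi)^4}\int dp\,dp'\,d^2p_\perp\;pp'\,e^{-i(k_u\Delta u+k_v\Delta v)},$$

where $k_v=p+p'$ and $k_u=p_\perp^2k_v/(4pp')$. Now $d^2p_\perp=4\pi pp'\,dk_u/k_v$, and $\int_0^{k_v}p^2(k_v-p)^2dp=k_v^5/30$. Thus

$$\int d^2z\,\langle T_{vv}T_{vv}\rangle=\frac1{240\pi^3}\int_0^\infty\!\!\int_0^\infty dk_u\,dk_v\;k_v^4\,e^{-i(k_u\Delta u+k_v\Delta v)} . \tag{A4}$$

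The pieces with $j\le J$ add up to the weight $F(u,v)\,\eta(2^{-J}v)$. Its $v$-derivative is $w+e_J$, where $e_J=2^{-J}F(u,\infty)\,\eta'(2^{-J}v)$. By Eq. (A4), these pieces contribute $I[w+e_J]/(240\pi^3)$. Scaling gives $I[e_J]=O(2^{-3J})$, and $\sqrt I$ is a seminorm. Letting $J\to\infty$ proves Eq. (11). ∎

## Appendix B: The sampling constant

We reduce the problem to a one-dimensional extremal problem of the kind solved by Holt and Vaaler [23], and give the short proof. Put $k_u=2\omega(1-\zeta)$ and $k_v=2\omega\zeta$. Then

$$I[w]=16\int_0^1\zeta^2d\zeta\int_0^\infty\omega^3|\hat g_\zeta(\omega)|^2d\omega ,$$

where $g_\zeta(t)$ is the marginal of $w$ in $t=2(1-\zeta)u+2\zeta v$. It is smooth, has unit integral, and has compact support in $|t|<1$.

We use the Bessel integrals $\int_0^\infty J_2^2\,d\omega/\omega=1/4$ and $\int_0^\infty J_2(\omega)\sin\omega t\,d\omega=2t$. The second converges uniformly on compact subsets of $|t|<1$. Integration by parts gives

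$$\int_0^\infty\omega J_2(\omega)\,{\rm Re}\,\hat g_\zeta\,d\omega=-\int2t\,g_\zeta'(t)\,dt=2 .$$

By the Cauchy–Schwarz inequality, $\int_0^\infty\omega^3|\hat g_\zeta|^2d\omega\ge16$. Hence $I[w]\ge256/3$.

Equality holds for $\hat g_\zeta=8J_2(\omega)/\omega^2$, that is, for $g_\zeta=\frac8{3\pi}(1-t^2)^{3/2}$. This is attained for all $\zeta$ at once by the measure on the timelike line $u=v$ with density proportional to $(1-4u^2)^{3/2}$.

To obtain a smooth $w$, shrink this measure by a factor $\tau<1$ and convolve it with a narrow positive bump of unit integral. Shrinking multiplies $I$ by $\tau^{-4}$, and the convolution cannot increase $I$. Letting $\tau\to1$ gives $\inf_wI[w]=256/3$. ∎
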